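\documentclass[aps,prd,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Uniqueness and Geodesic Structure of Charged Black Holes\\ with Regular Horizons in $f(Q)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the static, circularly symmetric black holes of $(2+1)$-dimensional Maxwell-$f(Q)$ gravity whose metric and connection are both smooth across a bifurcate horizon. The function $f$ is any nonlinear analytic function with an Einstein limit at $Q=0$, and the connection is any flat, torsion-free connection that shares the symmetries of the metric. For each admissible horizon radius and charge there are exactly two metrics. One is the charged BTZ metric. The other has a non-constant non-metricity scalar, differs from BTZ even in vacuum, and is given for every $f$ by one algebraic equation and one quadrature. The theorem also holds for toroidal horizons in every dimension. In three dimensions we give a necessary and sufficient condition on $f$ and the charge for the second metric to be causally geodesically complete. A Born--Infeld model yields an elementary complete metric with bounded curvature. However, the non-metricity of this branch diverges on every inner horizon, so none of these black holes is both complete and smooth in its connection.
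\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) can be written in terms of curvature, torsion or non-metricity. The last formulation uses a flat, torsion-free connection, which enters the action only through a boundary term \cite{NY,BHK}. When the non-metricity scalar $Q$ is replaced by a nonlinear function $f(Q)$, the connection becomes a physical field \cite{BHK,Rev}. A black hole then consists of a metric and a connection, and both should be smooth at the horizon.

This requirement is not automatic. Torsion and non-metricity invariants can diverge on a horizon where the curvature is finite \cite{OP,AS}. For the Schwarzschild metric in the teleparallel equivalent of GR, the frames that avoid this were recently determined \cite{LCH}. In four-dimensional $f(Q)$ gravity, D'Ambrosio et al.\ \cite{DFHK} classified the stationary, spherically symmetric connections. They obtained GR solutions, perturbative solutions with connection hair, and an exact solution for a pure power of $Q$.

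The Ba\~nados--Teitelboim--Zanelli (BTZ) black hole \cite{BTZ,MTZ} offers a setting in which more can be done exactly. Charged deformations of it are known in $f(T)$ gravity \cite{GSV} and for quadratic and cubic $f(Q)$ \cite{Quad,NS}, and there are higher-dimensional analogues \cite{ND}. Nashed and Eid \cite{NE} found a charged solution along which $f=c_3+c_4/r$. They assigned it the thermodynamic winding number $+1$ and concluded that geodesics reach its center. These three-dimensional $f(Q)$ solutions belong to particular functions $f$, and they use the connection that vanishes in static coordinates. That connection is singular on every non-degenerate horizon, as Eq.~\eqref{BB} below shows.

Here neither $f$ nor the connection is chosen in advance. We prove that smoothness at the horizon leaves exactly two metrics, and we construct both. To our knowledge, the second is the first exact $f(Q)$ black hole with non-constant $Q$ whose metric and connection are smooth across a bifurcate horizon. We then determine which models make this metric geodesically complete.

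Section~\ref{S2} fixes the conventions. Section~\ref{S3} contains the exact solution and the uniqueness theorem. Physical features and thermodynamics are treated in Secs.~\ref{S4} and \ref{S5}, geodesics in Sec.~\ref{S6}, and open questions in Sec.~\ref{S7}. Two computations are placed in the appendices.

\section{Maxwell-$f(Q)$ framework}\label{S2}

Let $\nabla$ be a flat, torsion-free connection with coefficients $\Gamma^\lambda{}_{\mu\nu}$. A ring marks Levi-Civita quantities. From the disformation $L^\lambda{}_{\mu\nu}=\Gamma^\lambda{}_{\mu\nu}-\mathring\Gamma^\lambda{}_{\mu\nu}$ we form
\begin{equation}
Q=-g^{\mu\nu}\left(L^\alpha{}_{\beta\mu}L^\beta{}_{\nu\alpha}-L_\beta L^\beta{}_{\mu\nu}\right),\qquad
L_\mu=L^\alpha{}_{\alpha\mu},\qquad B^\mu=L^\mu-g^{\alpha\beta}L^\mu{}_{\alpha\beta}.
\end{equation}
The vector $B^\mu$ is the difference of the two traces of $\nabla_\lambda g_{\mu\nu}$, and
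\begin{equation}\label{RQ}
Q=\mathring\nabla_\mu B^\mu-\mathring R .
\end{equation}
We work in $n+2$ dimensions with $n\ge1$, the main case being $n=1$. The action is
\begin{equation}
\mathcal S=-\frac1{16\pi}\int\sqrt{-g}\,\left[f(Q)+F_{\mu\nu}F^{\mu\nu}\right]d^{n+2}x .
\end{equation}
Writing $\psi=f_Q$, the field equations are \cite{DFHK,Rev} $\mathring\nabla_\mu F^{\mu\nu}=0$ and
\begin{align}
\zeta_{\mu\nu}&\equiv\psi\mathring G_{\mu\nu}+\tfrac12(f-Q\psi)g_{\mu\nu}+2P^\lambda{}_{\mu\nu}\partial_\lambda\psi
-2F_{\mu\alpha}F_\nu{}^\alpha+\tfrac12g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}=0,\label{EOM}\\
2P^\lambda{}_{\mu\nu}&=-L^\lambda{}_{\mu\nu}+\delta^\lambda_{(\mu}L_{\nu)}-\tfrac12g_{\mu\nu}B^\lambda .\label{P}
\end{align}
The connection equation follows from these by diffeomorphism invariance \cite{Rev}. With our signs, $f=Q+2\Lambda$ is Einstein--Maxwell theory.

Throughout, \emph{$f$ is nonlinear and real analytic on an open interval containing $0$, and $f_Q(0)=1$.} The last condition normalizes Newton's constant. We shall often use the combination
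\begin{equation}
H(Q)=2Qf_Q-f,
\end{equation}
familiar from the Friedmann equation of the theory.

\section{Charged circularly symmetric spacetime with a regular horizon}\label{S3}

In ingoing coordinates, the static metric and the radial electric field that solves Maxwell's equations are
\begin{equation}\label{metric}
ds^2=-k(x)\,dv^2+2\,dv\,dx+r(x)^2\,\delta_{ij}d\phi^id\phi^j,\qquad F=\frac{q}{r^n}\,dx\wedge dv .
\end{equation}
Here $\phi^1,\dots,\phi^n$ are angles, $k$ and $r>0$ are smooth, and a prime denotes $d/dx$. The static time is $t=v-\int dx/k$, and $u=2t-v$. We allow any smooth, flat, torsion-free connection that is invariant under translations of $v$ and $\phi^i$ and under $\phi\to-\phi$. For $n=1$ this is stationarity together with $O(2)$ symmetry.

Let $x=0$ be a black hole horizon, so that $k(0)=0$, $k'(0)=2\kappa>0$ and $r'(0)>0$. We set $r_+=r(0)$ and rescale $v$ and $x$ so that $r'(0)=1$. Let $I$ be an open interval in which $0$ is the only zero of $k$. Define $\rho(x)$ on $I$ by $k\rho'=2\kappa\rho$ and $\rho'(0)=1$. The Kruskal coordinates
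\begin{equation}
V=e^{\kappa v},\qquad U=-\rho(x)\,e^{-\kappa v}
\end{equation}
turn the radial part of \eqref{metric} into $-k\,dU\,dV/(\kappa^2\rho)$, and $x$ is a smooth function of $UV$. The Killing field is $\chi=\partial_v=\kappa(V\partial_V-U\partial_U)$. We call the horizon \emph{regular} if the connection extends smoothly to a neighborhood of the bifurcation surface $U=V=0$.

\subsection{The connection}

With $a,b\in\{v,x\}$, define
\begin{equation}
M=(\nabla_b\chi^a)=\begin{pmatrix}\Gamma^v{}_{vv}&\Gamma^v{}_{vx}\\ \Gamma^x{}_{vv}&\Gamma^x{}_{vx}\end{pmatrix}
\equiv\begin{pmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{pmatrix},\qquad
2\sigma=\gamma_1-\gamma_4+k\gamma_2 .
\end{equation}

\begin{lemma}\label{L1}
If the horizon is regular, then every $\Gamma^\lambda{}_{\mu\nu}$ with an angular index vanishes, $Q=0$ at $x=0$, and
\begin{equation}\label{disc}
\gamma_1+\gamma_4=0,\qquad(\gamma_1-\gamma_4)^2+4\gamma_2\gamma_3=4\kappa^2\qquad\text{on }I.
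\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be the point $U=V=\phi^i=0$. It is fixed by the boosts generated by $\chi$ and by the reflection, so $L^\lambda{}_{\mu\nu}(p)$ is invariant under both. Each index $U$ or $V$ has boost weight $\pm1$. A nonzero component must therefore have an even number of such indices, and hence an odd number of angular ones. The reflection changes the sign of every such component. Thus $L^\lambda{}_{\mu\nu}(p)=0$, which gives $Q(0)=0$.

A vector field $\eta$ that preserves a flat, torsion-free connection satisfies $\nabla\nabla\eta=0$. For $\eta=\partial_{\phi^i}$ we have $\nabla\eta=\mathring\nabla\eta=0$ at $p$, because $dr=0$ there. Hence $\nabla\eta=0$ everywhere, that is, $\Gamma^\lambda{}_{\mu i}=0$. The reflection removes $\Gamma^i{}_{ab}$. Finally, $\nabla\chi$ is parallel, so the eigenvalues of $M$ equal their values $\pm\kappa$ at $p$. This is \eqref{disc}.
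\end{proof}

\subsection{Field equations and exact solution}

Set $K=r^{n-1}k$. For a stationary connection without angular components, Appendix~\ref{AppA} gives
\begin{equation}\label{Q}
r^nQ=2(r^n\sigma)'-nr'K',
\end{equation}
and shows that \eqref{EOM} is equivalent to the vanishing of
\begin{align}
\mathcal E_1&=n(\psi r')'-r\psi'\gamma_2,\\
\mathcal E_2&=\psi'\left[2\gamma_3-k(\gamma_1-\gamma_4)\right],\\
\mathcal E_3&=n\psi r'K'+r^n\left(k\psi'\gamma_2+f-Q\psi\right)+2q^2r^{-n},\\
\mathcal E_4&=\psi K''+(n-1)r^{n-2}k\left[(\psi r')'+\psi'r'\right]+r^{n-1}\left[\psi'(k'-2\sigma)+f-Q\psi\right]-2q^2r^{-n-1}.
\end{align}
From $(f-Q\psi)'=-Q\psi'$ and \eqref{Q} one obtains the identity
\begin{equation}\label{Bianchi}
\mathcal E_3'-nr'\mathcal E_4-r^{n-1}k'\mathcal E_1=(r^nk\psi'\gamma_2)'+r^nk'\psi'\gamma_2-2r^n\psi'\sigma' .
\end{equation}

These equations have an exact solution for every $f$. Choose constants $m$, $q$, $\sigma$ and a smooth root $Q(r)$, with $\psi\ne0$, of
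\begin{equation}\label{master}
H(Q)=\frac{2q^2}{r^{2n}}+\frac{2n\sigma}{r}.
\end{equation}
Then put $dx=\psi\,dr$ and
\begin{gather}
ds^2=-k\,dt^2+\frac{\psi^2dr^2}{k}+r^2\delta_{ij}d\phi^id\phi^j,\qquad
r^{n-1}k=-m+\int r^{n-1}\psi\left(2\sigma-\frac{rQ\psi}{n}\right)dr,\label{sol}\\
\gamma_1=-\gamma_4=\sigma,\qquad\gamma_2=\Gamma^v{}_{xx}=0,\qquad\gamma_3=\sigma k,\qquad\Gamma^x{}_{xx}=\frac{2\sigma-k'}{k}.\label{conn}
\end{gather}
The connection \eqref{conn} is flat, since it vanishes in the coordinates $(e^{-\sigma u},e^{\sigma v},\phi^i)$, or $(u,v,\phi^i)$ if $\sigma=0$. Equation \eqref{Q} shows that its non-metricity scalar is the chosen root. We have $\mathcal E_1=\mathcal E_2=0$ at once, $\mathcal E_3=0$ reduces to \eqref{master}, and \eqref{Bianchi} then gives $\mathcal E_4=0$.

The connection used in Refs.~\cite{Quad,NS,NE} has $M=0$, so their equations are the case $n=1$, $\sigma=0$. Up to the overall sign of $f$ and a rescaling of $t$, the solution of Ref.~\cite{NE} is the member for which $f(Q(r))=c_3+c_4/r$. Both that connection and \eqref{conn} are invariant under $t\to-t$, so $B_t=0$. Equation \eqref{Bx} then gives
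\begin{equation}\label{BB}
B_\mu B^\mu=\frac1k\left(2\sigma-k'-\frac{2nkr'}{r}\right)^2 .
\end{equation}
This invariant diverges at every zero of $k$ where $k'\ne2\sigma$. For $\sigma=0$ it diverges on every non-degenerate horizon.

\subsection{Uniqueness}

\begin{theorem}\label{T1}
A solution of the form \eqref{metric} with a regular horizon exists only if $f(0)<0$. Writing $f(0)=-n(n+1)/\ell^2$, its surface gravity is
\begin{equation}\label{kappa}
\kappa=\frac{(n+1)r_+}{2\ell^2}-\frac{q^2}{n\,r_+^{2n-1}},
\end{equation}
and on $I$ it belongs to one of two branches.
\begin{itemize}
\item[(I)] $Q\equiv0$, $r=r_++x$ and $nK'=-f(0)r^n-2q^2r^{-n}$. This is the Einstein--Maxwell metric, which for $n=1$ is charged BTZ.
\item[(II)] $Q$ is the root of \eqref{master} with $\sigma=\kappa$ and $Q(r_+)=0$. The metric is \eqref{sol} with $\sigma=\kappa$ and $k(r_+)=0$. The connection is the one that vanishes in the Kruskal coordinates $(U,V,\phi^i)$.
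\end{itemize}
Conversely, for all $r_+>0$ and $q$ such that \eqref{kappa} is positive, both metrics occur with a regular horizon, and they are distinct.
\end{theorem}

\begin{proof}
By Lemma~\ref{L1}, $Q=0$ and $\psi=1$ at $x=0$. There $\mathcal E_3=0$ reads $-f(0)=2n\kappa/r_++2q^2/r_+^{2n}$. This proves $f(0)<0$ and \eqref{kappa}.

\emph{Step 1: a first integral.} Put $y=k\gamma_2$, $Y=r^nk\psi'$ and $\Omega=\{x\in I:\psi'\ne0\}$. Multiplying \eqref{Bianchi} by $k$ gives $(Yy)'=2Y\sigma'$, and hence
\begin{equation}\label{first}
\left[Yy\,(2\sigma-y)\right]'=\tfrac12Y\,(4\sigma^2-y^2)' .
\end{equation}
On the open set $\Omega$, the equation $\mathcal E_2=0$ turns \eqref{disc} into
\begin{equation}\label{hyp}
(2\sigma-y)(2\sigma+y)=4\kappa^2 .
\end{equation}
Outside $\Omega$ we have $Y=0$. The right side of \eqref{first} therefore vanishes on all of $I$. So $Yy(2\sigma-y)$ is constant, and the constant is zero because $k(0)=0$. By \eqref{hyp}, $2\sigma-y\ne0$ on $\Omega$. It follows that
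\[
\gamma_2=0,\qquad\sigma=\pm\kappa\qquad\text{on }\Omega .
\]
In particular $\psi'\gamma_2=0$ throughout $I$, and $\mathcal E_1=0$ gives $\psi r'\equiv1$. On $\Omega$, Eq.~\eqref{Q} and $\mathcal E_3=0$ now imply \eqref{master}.

\emph{Step 2: $\Omega$ is empty or dense.} Let $x_1\in I$ lie in the closure of $\Omega$. By continuity, $\sigma$ equals the constant $\sigma(x_1)=\pm\kappa$ on the part of $\Omega$ near $x_1$. With this constant, the two sides of \eqref{master} have the same Taylor series at $x_1$. The right side is a non-constant analytic function of $r$, and $r'(x_1)\ne0$. Hence the Taylor series of $Q$ at $x_1$ is non-constant. The same holds for $\psi$, because $f_Q$ is analytic and non-constant. Thus $\Omega$ contains a punctured neighborhood of $x_1$. The closure of $\Omega$ is therefore open in $I$, so it is either empty or all of $I$.

\emph{Step 3: the two cases.} If $\Omega$ is empty, then $\psi\equiv1$. Since the level sets of $f_Q$ are discrete, $Q\equiv0$. The equations $\psi r'=1$ and $\mathcal E_3=0$ give branch I.

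If $\Omega$ is dense, then on all of $I$ we have $\gamma_2=0$, $\gamma_1=-\gamma_4=\sigma$ and $\gamma_3=\sigma k$, with $\sigma=\pm\kappa$ constant. On $U=0$ this says $\nabla_\chi\chi=\sigma\chi$. Smoothness at $V=0$ gives $\nabla_\chi\chi=\kappa\chi+O(V^2)$ there, so $\sigma=\kappa$. Equations \eqref{Q} and \eqref{master} yield the stated metric. Flatness reads $M'=[M,(\Gamma^a{}_{bx})]$, whose off-diagonal entries are
\[
2\kappa\,\Gamma^v{}_{xx}=0,\qquad \kappa k'=2\kappa^2-\kappa k\,\Gamma^x{}_{xx}.
\]
So the connection is \eqref{conn} with $\sigma=\kappa$, and its affine coordinates are $(U,V,\phi^i)$.

\emph{Step 4: existence.} Equation \eqref{kappa} says that $Q=0$ solves \eqref{master} at $r_+$ when $\sigma=\kappa$. Since $H_Q(0)=1$, there is a unique analytic root through this point. The resulting $k$ has $k'(0)=2\kappa$. Hence the affine coordinates of \eqref{conn} are the Kruskal coordinates, and branch II has a regular horizon. A regular connection with $Q\equiv0$ for branch I is constructed in Appendix~\ref{AppB}. Finally, $\mathring R_{xx}=-nr''/r$ vanishes identically on branch I but not on branch II.
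\end{proof}

Table~\ref{tab} compares the cases. On branch II, regularity ties the connection constant $\sigma$ to the surface gravity, and only $r_+$ and $q$ remain free. Both are integration constants of a fixed theory. The condition $f(0)<0$ is the analogue of Ido's theorem in GR \cite{Ido}: in this class, nonlinear terms cannot replace a negative bare cosmological constant.

\begin{table}[h]
\caption{Static circularly symmetric black holes in $2+1$ dimensions.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Case & Non-metricity scalar & Metric for $q=0$ & Connection at the horizon\\ \hline
Gauge of Refs.~\cite{Quad,NS,NE} & $H(Q)=2q^2/r^2$ & BTZ & singular\\
Branch I & $Q=0$ & BTZ & smooth\\
Branch II & $H(Q)=2q^2/r^2+2\kappa/r$ & not BTZ & smooth and unique\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Physical features of the black hole solution}\label{S4}

From now on $n=1$ and we consider branch II. Thus $\kappa=r_+/\ell^2-q^2/r_+>0$ and
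\begin{equation}\label{three}
H(Q)=\frac{2q^2}{r^2}+\frac{2\kappa}{r},\qquad dx=\psi\,dr,\qquad k'=2\kappa-rQ\psi=\kappa-\frac{q^2}{r}-\frac{rf}{2}.
\end{equation}

\emph{Range of the solution.} Let $J$ be the largest interval around $0$ on which $f$ is defined and $H_Q=f_Q+2Qf_{QQ}>0$. Differentiating the first equation of \eqref{three} shows that $H_Q$ cannot vanish on a smooth solution. Hence $Q$ stays in $J$ and decreases strictly with $r$. Moreover $\psi>0$ on $J$, because
\[
\frac{d}{d|Q|}\left(|Q|^{1/2}\psi\right)=\frac{H_Q}{2|Q|^{1/2}}>0
\]
on either side of $Q=0$. So \eqref{three} defines the metric exactly at those radii where $2q^2/r^2+2\kappa/r\in H(J)$.

For $r>r_+$ we have $Q<0$ and $k'>2\kappa$, so $r_+$ is the outermost horizon. If $H$ has a zero $Q_\infty\in J$, the solution extends to $r=\infty$. There $\psi\to\psi_\infty>0$ and $g^{rr}\sim|Q_\infty|r^2/2$, so the metric approaches anti-de Sitter (AdS) space. The relative corrections are in general of order $1/r$.

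\emph{An elementary example.} Take the Born--Infeld function that Ferraro and Fiorini introduced in teleparallel gravity \cite{FF},
\begin{equation}\label{BI}
f=-\frac{2}{\ell^2}+\frac2\epsilon\left(1-\sqrt{1-\epsilon Q}\right),\qquad0<\epsilon<\ell^2 .
\end{equation}
Here $J=(-\infty,1/\epsilon)$, $\epsilon Q=1-\psi^{-2}$ and $H=2/\ell^2+2(\psi-1)/\epsilon$. With $b=1-\epsilon/\ell^2$, Eq.~\eqref{three} gives
\begin{equation}\label{BIpsi}
\psi=b+\frac{\epsilon\kappa}{r}+\frac{\epsilon q^2}{r^2},\qquad
\frac{dk}{dr}=2\kappa\psi-\frac{r(\psi^2-1)}{\epsilon}=\frac{(1+b)r}{\ell^2}+\frac{\epsilon\kappa^2-2bq^2}{r}-\frac{\epsilon q^4}{r^3},
\end{equation}
and therefore
\begin{equation}\label{BIk}
k=\frac{1+b}{2\ell^2}\,(r^2-r_+^2)+(\epsilon\kappa^2-2bq^2)\ln\frac r{r_+}+\frac{\epsilon q^4}{2}\left(\frac1{r^2}-\frac1{r_+^2}\right).
\end{equation}
The limit $\epsilon\to0$ is the charged BTZ metric. For $q=0$ we obtain a vacuum black hole with a single horizon, and it is not BTZ. For $q\neq0$, the function $r^3dk/dr$ is a quadratic in $r^2$ with one positive root, and $k\to+\infty$ at both ends. There are then exactly two horizons, both non-degenerate.

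In three dimensions the curvature is determined by the Einstein tensor. For $q\ne0$ its eigenvalues satisfy
\begin{equation}
\left(\frac{k'r'}{2r}+\frac{kr''}{r},\ \frac{k'r'}{2r},\ \frac{k''}2\right)\longrightarrow\frac1{2\epsilon}\,(1,-1,1)\qquad\text{as }r\to0,
\end{equation}
as follows by inserting \eqref{BIpsi}, \eqref{BIk} and $d/dx=\psi^{-1}d/dr$. They are continuous for $r>0$, and each tends to $(1+b)/(2b^2\ell^2)$ at infinity. Hence all polynomial invariants of the Levi-Civita Riemann tensor are bounded, and their values at the core depend on neither $r_+$ nor $q$. A related limiting-curvature interior was found by B\"ohmer and Fiorini in four-dimensional vacuum $f(T)$ gravity \cite{BF}.

\section{Thermodynamics and topological charge}\label{S5}

Reference~\cite{NE} assigns the entropy $S=f_QA/4$ to a horizon of length $A$. On a regular horizon $f_Q=1$, so for every $f$ and on both branches
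\begin{equation}\label{thermo}
T=\frac{\kappa}{2\pi}=\frac{r_+^2-q^2\ell^2}{2\pi\ell^2r_+},\qquad S=\frac{\pi r_+}{2},\qquad
T\left(\frac{\partial S}{\partial T}\right)_q=\frac{\pi r_+}{2}\,\frac{r_+^2-q^2\ell^2}{r_+^2+q^2\ell^2}>0 .
\end{equation}
These are the GR expressions. If time is instead normalized by $g_{tt}g_{rr}\to-1$ at infinity, the temperature of branch II is divided by $\psi_\infty$, a constant of the model.

The vector field of Ref.~\cite{WLM}, in the form used in Ref.~\cite{NE}, is
\[
\left(\frac{dS}{dr_+}\left(T-\frac1\tau\right),\,-\cot\theta\csc\theta\right).
\]
Since $T$ increases strictly from $0$ to $\infty$, this field has exactly one zero for each $\tau>0$, and its Jacobian there is positive. With these definitions the winding number is $+1$ for every $f$ and every charge.

On branch II, however, the first law contains a further term. At fixed $r$, varying $k'=r(Q\psi-f)-2q^2/r$ gives $\delta(\psi k')=2\kappa\,\delta\psi-4q\psi\,\delta q/r$. Integration from $r_+$ to a fixed radius $R$ yields
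\begin{equation}
\delta\left[-\frac{k(R)}8\right]=T\,\delta(S+S_\Gamma)+\Phi\,\delta\!\left(\frac q2\right),\qquad
S_\Gamma=\frac\pi2\int_{r_+}^R(1-\psi)\,dr,\qquad\Phi=q\int_{r_+}^R\frac{\psi\,dr}{r}.
\end{equation}
For $\psi\equiv1$ this is the first law of the charged BTZ black hole. Because of $S_\Gamma$, we do not regard \eqref{thermo} as a proof that branch II is thermodynamically stable.

\section{Geodesic completeness and singularity structure}\label{S6}

Minimally coupled particles follow Levi-Civita geodesics. With energy $E$ and angular momentum $L$ they obey
\begin{equation}\label{geo}
\dot x^2=E^2-W,\qquad\ddot x=-\tfrac12W',\qquad W=k\left(\frac{L^2}{r^2}+\delta\right),
\end{equation}
where $\delta=1$ for timelike and $\delta=0$ for null geodesics. Assume that $H$ has a zero in $J$, so that $x$ ranges over an interval $(x_0,\infty)$. Let $\widehat{\mathcal M}$ be the spacetime obtained by continuing the metric across all zeros of $k$ with ingoing, outgoing and Kruskal charts \cite{Walker}.

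\begin{theorem}\label{T2}
(a) $\widehat{\mathcal M}$ is null and timelike geodesically complete if and only if
\begin{equation}\label{crit}
q\ne0,\qquad\sup_JH=\infty,\qquad\int_{Q_1}^{\sup J}\frac{d\sqrt{H(Q)}}{Q}=\infty,
\end{equation}
where $Q_1$ is any positive point of $J$. Otherwise it is null incomplete.

(b) The invariant $B_\mu B^\mu$ diverges on every inner horizon, and an inner horizon exists whenever \eqref{crit} holds. Hence the region around the event horizon on which the connection is smooth is always null incomplete.
\end{theorem}

\begin{proof}
\emph{Step 1: the affine length of the interior.} Let $r_1<r_+$ be the radius where $Q=Q_1$. For $r\le r_1$ put $s=Q^{-1/2}$. This function increases with $r$ up to $s_1=Q_1^{-1/2}$. The definition of $H$ is equivalent to $d(fs)=-H\,ds$, and $2\psi=s^2(H+f)$. With $c=f(Q_1)s_1$ we obtain
\begin{equation}\label{psirep}
fs=c+\int_r^{r_1}H\,ds,\qquad 2\psi=s^2H+cs+s\int_r^{r_1}H\,ds ,
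\end{equation}
where the limits refer to the radius. If $H$ is bounded on $J$, then $\psi$ is bounded in the interior and $x_0$ is finite. If $H$ is unbounded, the solution reaches $r=0$. Exchanging the order of integration, using the monotonicity of $s$, and integrating by parts, we find
\[
0\le\int_0^{r_1}\!s\left(\int_r^{r_1}\!H\,ds\right)dr\le\int_0^{r_1}\!rHs\,ds=\int_0^{r_1}\!\left(\kappa+\frac{q^2}r\right)d(s^2)
\le\left(\kappa+\frac{q^2}{r_1}\right)s_1^2+\frac12\int_0^{r_1}\!s^2H\,dr .
\]
Since $dx=\psi\,dr$, it follows that
\begin{equation}\label{x0}
x_0=-\infty\iff\sup_JH=\infty\ \text{ and }\ \int_0^{r_1}s^2H\,dr=\infty .
\end{equation}
If $x_0$ is finite, radial null geodesics are incomplete. It remains to treat $x_0=-\infty$.

\emph{Step 2: $q\ne0$.} As $r\to0$, the ratio of $H$ to $|d\sqrt H/dr|$ tends to $\sqrt2\,|q|$. So in the charged case, $x_0=-\infty$ is equivalent to \eqref{crit}. Inside the horizon $f\ge f(0)$, and \eqref{three} gives
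\[
k'\le\kappa-\frac{q^2}r+\frac r{\ell^2}\longrightarrow-\infty .
\]
Thus $k\to+\infty$ as $x\to-\infty$. In particular there is an inner horizon, and $k>0$ outside a compact interval of $x$. Then $W$ is bounded below and $\dot x$ is bounded. On a finite parameter interval, $x$ and $\dot x$ therefore have finite limits.

If $k\ne0$ at the limit, $\dot t=E/k$ is bounded and the geodesic continues. If $k=0$ there and $E\ne0$, then $\dot x\to\pm E$, and one of
\[
\dot v=\frac{L^2/r^2+\delta}{E-\dot x},\qquad\dot u=\frac{L^2/r^2+\delta}{E+\dot x}
\]
stays bounded. The geodesic then crosses the horizon in the corresponding chart. If $E=0$, Eq.~\eqref{geo} allows only a simple zero of $k$ to be reached at finite parameter, and the geodesic passes through the bifurcation circle at constant $t$. The remaining causal geodesics are the horizon generators. They are complete, with a Kruskal coordinate as affine parameter at a simple zero and $u$ or $v$ at a multiple one.

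\emph{Step 3: $q=0$.} Now \eqref{x0} says that $\int_0s^2dr/r=\infty$. Put $z=rfs/2$. By \eqref{psirep},
\[
z=\frac{cr}2+\kappa r\int_r^{r_1}\frac{ds(\bar r)}{\bar r}.
\]
Both $\sup|z|$ and $\int_0^{r_1}|z|\,dr/r$ are at most $|c|r_1/2+\kappa s_1$, so $\int_0^{r_1}z^2dr/r$ is finite. Equations \eqref{three} and \eqref{psirep} give
\[
r\psi=s(\kappa s+z),\qquad\frac{dk}{dr}=\frac{\kappa^2s^2-z^2}{r}.
\]
Hence $r\psi$ is bounded and $k\to-\infty$ as $r\to0$. An ingoing null geodesic with $L\ne0$ that starts at small $r$ has affine length at most $\int_0r\psi\,dr/(|L|\sqrt{-k})$, which is finite. This completes (a).

\emph{Step 4: inner horizons.} Inside the event horizon, $2\kappa-k'=rQ\psi>0$. By \eqref{BB}, $B_\mu B^\mu$ diverges at every zero of $k$ there, and radial null geodesics reach such a zero at finite affine parameter. Step 2 shows that a zero exists under \eqref{crit}. If there is no such zero, $\widehat{\mathcal M}$ is null incomplete by (a). This proves (b).
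\end{proof}

Condition \eqref{crit} does not involve $r_+$ or the size of the charge. It holds for every charged black hole of the model \eqref{BI}, so the metric \eqref{BIpsi}--\eqref{BIk} with $q\ne0$ is causally complete and has bounded curvature. If $J$ is unbounded above and $H$ grows like $Q^a$, the integral in \eqref{crit} diverges exactly when $a\ge2$. The quadratic model $f=-2/\ell^2+Q+\alpha Q^2$ with $0<\alpha<\ell^2/24$ lies at this threshold, and its charged branch II metrics are complete.

\section{Discussion}\label{S7}

Requiring the connection to be smooth at the horizon makes the static, circularly symmetric problem solvable for every nonlinear analytic $f$ with an Einstein limit. There are two black hole metrics, with the same relation between surface gravity, radius and charge. The new one is in the coincident gauge in Kruskal coordinates. Compared with the static gauge of earlier work, this adds the term $2\kappa/r$ to the algebraic equation for $Q$, and that term survives in vacuum.

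Theorem~\ref{T2} separates two notions of regularity. A linear Maxwell field suffices to make the metric complete in a large, explicitly characterized class of models. The stricter notion proposed by Zhang, Lan and Miao \cite{ZLM} also demands finite non-metricity invariants. It fails on branch II by Theorem~\ref{T2}(b), and on branch I because $r=0$ lies at finite $x$. This is a static counterpart of their no-go result for homogeneous collapse.

As in GR \cite{MTZ}, identifying points along $\partial_\phi+\omega\,\partial_t$ with a small constant $\omega$ produces rotating solutions. Their horizons remain regular, because the connection is invariant under both Killing fields. We have not classified rotating solutions, extremal horizons, or connections with less symmetry than the metric. Dynamical stability also remains open, and it is a serious question in view of the known perturbative problems of $f(Q)$ gravity \cite{Gomes}.

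\appendix
\section{Derivation of the reduced field equations}\label{AppA}

A hat denotes a quantity built from the two-dimensional metric $-k\,dv^2+2\,dv\,dx$ and the connection $\Gamma^a{}_{bc}$. We have $g^{vv}=0$, $g^{vx}=1$ and $g^{xx}=k$. The nonzero Christoffel symbols are $\mathring\Gamma^v{}_{vv}=-\mathring\Gamma^x{}_{vx}=k'/2$ and $\mathring\Gamma^x{}_{vv}=kk'/2$. Therefore
\[
\hat L_v=\gamma_1+\gamma_4,\qquad\hat L_x=\gamma_2+\Gamma^x{}_{xx},\qquad
g^{ab}\hat L^x{}_{ab}=2\gamma_4+k'+k\Gamma^x{}_{xx},\qquad\hat B^x=2\sigma-k' .
\]
Equation \eqref{P} then gives
\[
2\hat P^x{}_{xx}=\gamma_2,\qquad2\hat P^x{}_{vx}=-\tfrac12k\gamma_2,\qquad2\hat P^x{}_{vv}=k\sigma-\gamma_3 .
\]
The other components of the disformation are $L^a{}_{ij}=g_{ij}\,\partial^ar/r$ and $L^i{}_{ja}=-\delta^i_j\,\partial_ar/r$. They lead to
\begin{gather}
B^x=2\sigma-k'-\frac{2nkr'}{r},\label{Bx}\\
2P^x{}_{ab}=2\hat P^x{}_{ab}+\frac{nr'}{r}\left(kg_{ab}-\delta^x_a\delta^x_b\right),\qquad
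2P^x{}_{ij}=\left[\frac{(n-1)kr'}{r}+\frac{k'}2-\sigma\right]g_{ij}.
\end{gather}
The curvature of the warped product \eqref{metric} is
\begin{align}
\mathring R&=-k''-\frac{2n(kr')'}{r}-\frac{n(n-1)kr'^2}{r^2},\label{R}\\
\mathring G_{ab}&=-\frac nr\mathring\nabla_a\mathring\nabla_br+\left[\frac{n(kr')'}{r}+\frac{n(n-1)kr'^2}{2r^2}\right]g_{ab},\\
\mathring G_{ij}&=\left[\frac{k''}2+\frac{(n-1)(kr')'}{r}+\frac{(n-1)(n-2)kr'^2}{2r^2}\right]g_{ij}.
\end{align}
The $vv$, $vx$ and $xx$ components of $\mathring\nabla_a\mathring\nabla_br$ are $-kk'r'/2$, $k'r'/2$ and $r''$. Since $\mathring\nabla_\mu B^\mu=r^{-n}(r^nB^x)'$, Eqs.~\eqref{RQ}, \eqref{Bx} and \eqref{R} give \eqref{Q}. The Maxwell field contributes $q^2r^{-2n}g_{ab}$ to $\zeta_{ab}$ and $-q^2r^{-2n}g_{ij}$ to $\zeta_{ij}$. Substitution in \eqref{EOM} yields $\zeta_{ai}=0$ and
\[
r\zeta_{xx}=-\mathcal E_1,\qquad2(\zeta_{vv}+k\zeta_{vx})=-\mathcal E_2,\qquad
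2r^n\zeta_{vx}=\mathcal E_3+2K\mathcal E_1,\qquad2r^{n-1}\zeta_{ij}=\mathcal E_4\,g_{ij}.
\]

\section{A regular connection for branch I}\label{AppB}

It is well known that \eqref{EOM} reduces to the Einstein--Maxwell equations when $Q$ is constant \cite{DFHK}. We must show that $Q\equiv0$ can be achieved with a regular horizon. By \eqref{Q}, it suffices to find a regular connection whose function $\sigma$ equals $\sigma_*$, where
\[
2r^n\sigma_*=2\kappa r_+^n+nK .
\]
This function satisfies
\[
\left[2r^n(\sigma_*-\kappa)\right]'=r^n\left[-f(0)-\frac{2q^2}{r^{2n}}-\frac{2n\kappa}{r}\right].
\]
The bracket on the right has positive derivative, and it vanishes at $r_+$ by \eqref{kappa}. Hence $\sigma_*-\kappa$ equals $x^2$ times a smooth positive function. We may therefore write $\sigma_*=\kappa\cosh\vartheta$, with $\vartheta$ smooth and $\vartheta(0)=0$. Define a smooth positive function $\lambda$ on $I$ by
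\[
\frac{\lambda'}\lambda=\frac{\kappa\,(e^\vartheta-1)}{k}.
\]
The functions $\xi^-=\lambda U$ and $\xi^+=\lambda V$ are smooth in the Kruskal chart, and their Jacobian is $\lambda^2e^\vartheta>0$. Declaring $(\xi^-,\xi^+,\phi^i)$ to be affine coordinates defines a smooth, flat, torsion-free connection. It has the required symmetries, because they act affinely on these coordinates.

Differentiating $\chi^a\partial_a\xi^\pm=\pm\kappa\xi^\pm$ gives $M^a{}_b\,\partial_a\xi^\pm=\pm\kappa\,\partial_b\xi^\pm$. With $d\ln|\xi^\pm|=\pm\kappa\,dv+\kappa(e^\vartheta\mp1)\,dx/k$, the solution is
\[
\gamma_1=-\gamma_4=\kappa e^{-\vartheta},\qquad k\gamma_2=2\kappa\sinh\vartheta,\qquad\gamma_3=\kappa ke^{-\vartheta}.
\]
Thus $\sigma=\kappa\cosh\vartheta=\sigma_*$, as required.

\end{document}
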